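\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\divv}{div}

\title{A Lyapunov Functional for the Suppression of Chemotactic Singularity by Viscous Buoyant Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Z.~Hu's theorem that large buoyancy and large viscosity prevent blowup in the Keller-Segel-Navier-Stokes system in a periodic channel, whatever the mass. The proof consists of one differential inequality and one compactness lemma. It also replaces Hu's condition $B\gtrsim g^2e^{g^2}$, which ties the viscosity $B$ to the buoyancy parameter $g$, by a lower bound on $B$ that does not involve $g$.
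\end{abstract}

\section{Introduction}

Let $\Omega=\T\times[0,\pi]$, where $\T=\R/2\pi\Z$, and let $e_2=(0,1)^T$. We study the Keller-Segel-Navier-Stokes system
\begin{subequations}\label{eq:sys}
\begin{gather}
\p_t\rho+u\cdot\nabla\rho-\Delta\rho+\divv(\rho\nabla c)=0,\qquad c=(-\Delta_N)^{-1}(\rho-\rho_m),\label{eq:rho}\\
\p_tu+u\cdot\nabla u-B\Delta u+\nabla p=Bg\rho e_2,\qquad \divv u=0,\label{eq:u}\\
\p_2\rho=u_2=\p_2u_1=0\quad\text{on }\p\Omega,\label{eq:bc}\\
\rho(0,\cdot)=\rho_0\ge0,\qquad u(0,\cdot)=u_0.
\end{gather}
\end{subequations}
Here $\rho$ is a density of cells, $\rho_m$ is its spatial mean, $c$ is the attractant that the cells produce, and $\Delta_N$ is the Neumann Laplacian. The cells are carried by a fluid with velocity $u$ and pressure $p$, and they act on it through buoyancy. The Reynolds number is $1/B$ and the Rayleigh number is $Bg$. The conditions on $u$ in \eqref{eq:bc} are known as the Lions boundary condition.

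Without the fluid, two-dimensional Keller-Segel solutions of large mass can blow up in finite time \cite{JL}. A strong prescribed flow can prevent this, either by mixing \cite{KX} or by making the density almost one-dimensional \cite{BH}. The second mechanism persists for coupled systems near a strong Couette flow \cite{He,ZZZ}.

Buoyancy can do the same with no background flow. Hu, Kiselev and Yao \cite{HKY} proved global regularity in the channel when the fluid obeys Darcy's law, and Kiselev and Sarsam \cite{KS} extended this to a large class of domains. Hu and Kiselev \cite{HK} treated Stokes-Boussinesq flow with strong buoyancy when $\rho$ vanishes on the boundary.

For \eqref{eq:sys}, Hu \cite[Theorem 1.1]{Hu} proved global regularity when
\begin{equation}\label{eq:Hu}
g\ge g_1(\rho_m,\|\rho_0-\rho_m\|_{L^2}),\qquad B\ge B_1(\rho_m,\|\rho_0-\rho_m\|_{L^2},\|u_0\|_{H^1})\,g^2e^{g^2}.
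\end{equation}
His proof, the only one we know of, first analyzes an auxiliary evolution in which \eqref{eq:u} is replaced by the steady Stokes equation, using a refined Nash inequality from \cite{HKY}. It then estimates $\p_tu$ and $u\cdot\nabla u$, and compares the two evolutions on a sequence of short time intervals. We show that a single energy estimate can replace these steps.

\subsection{Main Theorem}

The velocity space $V$ and the notion of regular solution are those of \cite{Hu}. They are recalled in Sections \ref{sec:stokes} and \ref{sec:lwp}.

\begin{thm}\label{thm:main}
Let $\rho_0\in H^1$ be nonnegative and let $u_0\in V$. There are $g_*,B_*\ge1$, depending only on $\rho_m$ and $\|\rho_0-\rho_m\|_{L^2}$, such that \eqref{eq:sys} has a unique global regular solution whenever
\begin{equation}\label{eq:cond}
g\ge g_*,\qquad B\ge B_*,\qquad Bg\ge\|u_0\|_{L^2}^2.
\end{equation}
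Moreover, with a constant $K$ that depends only on $\rho_m$,
\begin{equation}\label{eq:bound}
\|\rho(t)\|_{L^2}^2\le e^{-t}\big(\|\rho_0\|_{L^2}^2+2\pi^3\rho_m+2\big)+K\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} contains Hu's theorem, because \eqref{eq:Hu} with $g_1=g_*$ and $B_1=\max(B_*,\|u_0\|_{H^1}^2)$ implies \eqref{eq:cond}. Unlike \eqref{eq:Hu}, it allows arbitrarily large $g$ at a fixed viscosity. The same proof covers the no-slip boundary condition, a case raised in \cite[Section 6]{Hu}; see Section \ref{sec:disc}.
\end{rmk}

\subsection{Main Strategy of Proof}

From now on $\|\cdot\|$ is the $L^2(\Omega)$ norm. To a density $\rho$ we attach its \emph{Stokes velocity} $v\in V$, which solves
\begin{equation}\label{eq:v}
-\Delta v+\nabla q=\rho e_2,\qquad\divv v=0,\qquad v_2=\p_2v_1=0\ \text{ on }\p\Omega.
\end{equation}
The only obstacle to an $L^2$ bound for $\rho$ is the term $\int_\Omega\rho^3$ produced by aggregation. We absorb it with the help of $\|\nabla v\|^2$.

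\medskip
\noindent\textbf{Step 1. A Static Inequality.} If $v=0$, then $\rho$ depends only on $x_2$, and in one dimension diffusion dominates the cubic term. Compactness turns this observation into the following statement, which involves no evolution equation.

\begin{prop}\label{prop:static}
For each $m\ge0$ there is $K_0=K_0(m)>0$ with the following property. For each $N\ge1$ there is $\Lambda=\Lambda(m,N)\ge1$ such that
\begin{equation}\label{eq:static}
2\int_\Omega\rho^3\,dx\le\|\nabla\rho\|^2+\frac\Lambda2\|\nabla v\|^2+K_0
\end{equation}
for all nonnegative $\rho\in H^1$ with mean $m$ and $\|\rho\|^2\le N$.
\end{prop}

It is essential that $K_0$ does not depend on $N$.

\medskip
\noindent\textbf{Step 2. A Lyapunov Functional.} For $\Lambda\ge1$ set
\begin{equation}\label{eq:E}
\E=\|\rho\|^2+\int_\Omega(\pi-x_2)\rho\,dx+\frac1{2Bg}\|u-\Lambda v\|^2.
\end{equation}
All three terms are nonnegative. The second is the potential energy, and the third is the kinetic energy measured relative to $\Lambda v$. With $u$ in place of $u-\Lambda v$, the work done by buoyancy would cancel between these two terms. The shift leaves behind exactly the dissipation $\Lambda\|\nabla v\|^2$ that Step 1 requires.

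\begin{prop}\label{prop:lyap}
There are universal constants $C_0,C_1\ge2$ with the following property. Let $\Lambda,N\ge1$, $g\ge\Lambda$ and $B\ge C_0\Lambda N$. Then a regular solution of \eqref{eq:sys} satisfies
\begin{equation}\label{eq:lyap}
\frac{d\E}{dt}+\E+\|\nabla\rho\|^2+\frac\Lambda2\|\nabla v\|^2\le2\int_\Omega\rho^3\,dx+C_1
\end{equation}
at every positive time at which $\|\rho\|^2\le N$.
\end{prop}

\noindent\textbf{Step 3. Conclusion.} It remains to add the two inequalities.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose, in this order,
\begin{gather*}
K=K_0(\rho_m)+C_1,\qquad E_0=\|\rho_0\|^2+2\pi^3\rho_m+2,\qquad N=E_0+K+1,\\
\Lambda=\Lambda(\rho_m,N),\qquad g_*=\Lambda,\qquad B_*=C_0\Lambda N.
\end{gather*}
These numbers depend only on $\rho_m$ and $\|\rho_0-\rho_m\|$. Assume \eqref{eq:cond}, and let $(\rho,u)$ be the maximal regular solution given by Theorem \ref{thm:lwp}. Since $\|v\|\le\|\rho\|$ by \eqref{eq:vid},
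\[
\frac{\|u_0-\Lambda v(0)\|^2}{2Bg}\le\frac{\|u_0\|^2+\Lambda^2N}{Bg}\le2,
\]
so $\E(0)\le E_0<N$. As long as $\E\le N$ we have $\|\rho\|^2\le N$. Then \eqref{eq:static} and \eqref{eq:lyap} give $\E'+\E\le K$, and hence
\[
\E(t)\le e^{-t}E_0+K\le N-1.
\]
Thus the continuous function $\E$ never reaches $N$, and \eqref{eq:bound} holds throughout the lifespan. By Theorem \ref{thm:lwp} the solution is global.
\end{proof}

\begin{rmk}
Several ideas here come from earlier work. The use of potential energy to make a Keller-Segel density nearly one-dimensional is due to \cite{HKY}, and the role of \eqref{eq:v} in the present problem was identified in \cite{Hu}. Proposition \ref{prop:static} is a soft relative of the Nash-type inequalities in \cite{HKY,KS}, proved in the manner of Ehrling's lemma. The closest precedent for \eqref{eq:E} is due to Park \cite[Section 3]{Park}. For the viscous Boussinesq system with a purely transported density, he showed that $\|u-v\|^2$ plus a multiple of the total energy decreases and controls stratification. Our contribution is to couple such a functional to $\|\rho\|^2$, with a weight $\Lambda$ that is dictated by \eqref{eq:static} and is independent of $g$.
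\end{rmk}

\subsection{Organization of the Paper}

Sections \ref{sec:prelim} and \ref{sec:lwp} collect standard facts about the Stokes operator and the local theory. These are proved in the appendix, so that no result of \cite{Hu} or \cite{HKY} is used. Proposition \ref{prop:static} is proved in Section \ref{sec:static} and Proposition \ref{prop:lyap} in Section \ref{sec:full}. Section \ref{sec:disc} contains extensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product, $\nabla^\perp=(-\p_2,\p_1)$, and $\Delta_D$ for the Dirichlet Laplacian. The letter $C$ denotes universal constants that may change from line to line. We use the Sobolev and Rellich theorems, and elliptic regularity for $\Delta_D$ and $\Delta_N$. We also use Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}$ and its consequence
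\begin{equation}\label{eq:GN}
\int_\Omega|f|^3\,dx\le\|f\|\,\|f\|_{L^4}^2\le C\|f\|^2\|f\|_{H^1}.
\end{equation}

\subsection{The Steady Stokes Equation}\label{sec:stokes}

Let
\begin{gather*}
V=\Big\{\phi\in H^1(\Omega;\R^2):\ \divv\phi=0,\ \ \phi_2|_{\p\Omega}=0,\ \ \int_\Omega\phi_1\,dx=0\Big\},\\
W=\{\phi\in V\cap H^2:\ \p_2\phi_1|_{\p\Omega}=0\},
\end{gather*}
and let $H$ be the closure of $V$ in $L^2$. The normalization $\int_\Omega\phi_1\,dx=0$ can always be arranged for $u_0$ by a Galilean change of frame. Poincar\'e's inequality for each component, and an integration by parts, give
\begin{equation}\label{eq:green}
\|\phi\|\le\|\nabla\phi\|,\qquad(-\Delta u,\phi)=(\nabla u,\nabla\phi)\qquad\text{for }\phi\in V,\ u\in W.
\end{equation}
For a vector field $f\in L^2$, the Riesz representation theorem defines $Sf\in V$ by
\begin{equation}\label{eq:S}
(\nabla Sf,\nabla\phi)=(f,\phi)\qquad\text{for all }\phi\in V.
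\end{equation}
The operator $S$ is symmetric on $L^2$, since $(f,Sh)=(\nabla Sf,\nabla Sh)$.

\begin{lem}\label{lem:S}
$S$ maps $L^2$ into $W$, and $\|Sf\|_{H^{k+2}}\le C(k)\|f\|_{H^k}$ for every integer $k\ge0$.
\end{lem}

The Stokes velocity \eqref{eq:v} is $v=S(\rho e_2)$. Taking $\phi=v$ in \eqref{eq:S} yields
\begin{equation}\label{eq:vid}
(\rho,v_2)=\|\nabla v\|^2,\qquad\text{and hence}\qquad\|v\|\le\|\nabla v\|\le\|\rho\|.
\end{equation}

\section{Local Well-Posedness and Regularity Criterion}\label{sec:lwp}

\begin{defn}
A solution of \eqref{eq:sys} on $[0,T]$ is \emph{strong} if
\[
(\rho,u)\in C([0,T];H^1\times V)\cap L^2(0,T;H^2\times W)\cap H^1(0,T;L^2\times H).
\]
It is \emph{regular} if it is also smooth on $(0,T]\times\Omega$.
\end{defn}

\begin{thm}\label{thm:lwp}
Let $B,g>0$, let $\rho_0\in H^1$ be nonnegative, and let $u_0\in V$. Then \eqref{eq:sys} has a unique maximal strong solution, defined on an interval $[0,T_{\max})$. It is regular, $\rho\ge0$, and $\rho_m$ is constant in time. If $T_{\max}<\infty$, then $\|\rho(t)\|$ is unbounded on $[0,T_{\max})$.
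\end{thm}

We will use \eqref{eq:rho} in the conservative form
\begin{equation}\label{eq:flux}
\p_t\rho+\divv(\rho u+j)=0,\qquad j=\rho\nabla c-\nabla\rho,\qquad u_2=j_2=0\ \text{ on }\p\Omega.
\end{equation}
Testing with $2\rho$, and using $\int_\Omega\nabla(\rho^2)\cdot\nabla c\,dx=\int_\Omega\rho^2(\rho-\rho_m)\,dx$, we obtain
\begin{equation}\label{eq:L2}
\frac d{dt}\|\rho\|^2+2\|\nabla\rho\|^2=\int_\Omega\rho^2(\rho-\rho_m)\,dx\le\int_\Omega\rho^3\,dx.
\end{equation}

\section{Analysis of the Static Inequality}\label{sec:static}

\begin{proof}[Proof of Proposition \ref{prop:static}]
First let $\rho=\rho(x_2)\ge0$ be an $H^1$ function with mean $m$. It takes the value $m$ somewhere, so
\[
\|\rho\|_{L^\infty}^{3/2}\le m^{3/2}+\frac32\int_0^\pi\rho^{1/2}|\rho'|\,dx_2\le m^{3/2}+Cm^{1/2}\|\nabla\rho\|.
\]
Therefore
\begin{equation}\label{eq:1D}
\int_\Omega\rho^3\,dx\le2\pi^2m\|\rho\|_{L^\infty}^2\le C\big(m^3+m^{5/3}\|\nabla\rho\|^{4/3}\big).
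\end{equation}
Since $4/3<2$, we can fix $K_0(m)>0$ so that every such $\rho$ obeys the strict inequality
\begin{equation}\label{eq:strict}
2\int_\Omega\rho^3\,dx<\|\nabla\rho\|^2+K_0.
\end{equation}

Now suppose that for some $N$ no $\Lambda$ works. Then there are nonnegative $\rho_n\in H^1(\Omega)$ with mean $m$ and $\|\rho_n\|^2\le N$, whose Stokes velocities $v_n$ satisfy
\[
\|\nabla\rho_n\|^2+n\|\nabla v_n\|^2+K_0<2\int_\Omega\rho_n^3\,dx\le CN\big(N^{1/2}+\|\nabla\rho_n\|\big).
\]
The last step is \eqref{eq:GN}. It follows that $\rho_n$ is bounded in $H^1$, and then that $\|\nabla v_n\|\to0$. A subsequence of $\rho_n$ converges weakly in $H^1$ and strongly in $L^3$. Its limit $\rho\ge0$ has mean $m$ and satisfies
\[
\|\nabla\rho\|^2+K_0\le2\int_\Omega\rho^3\,dx.
\]
For smooth $\chi$ supported away from $\p\Omega$ we have $\nabla^\perp\chi\in V$, so \eqref{eq:S} gives
\[
(\rho,\p_1\chi)=\lim_{n\to\infty}(\rho_ne_2,\nabla^\perp\chi)=\lim_{n\to\infty}(\nabla v_n,\nabla\nabla^\perp\chi)=0.
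\]
Thus $\rho$ depends only on $x_2$, which contradicts \eqref{eq:strict}.
\end{proof}

\section{Analysis of the Lyapunov Functional}\label{sec:full}

Throughout this section $(\rho,u)$ is a regular solution, $t>0$, and
\[
w=u-\Lambda v\in V,\qquad R=(\p_tv+u\cdot\nabla v,\,w).
\]

\subsection{The Energy Balance}

Testing \eqref{eq:flux} with $\pi-x_2$ gives
\[
\frac d{dt}\int_\Omega(\pi-x_2)\rho\,dx=-(\rho,u_2)-\int_\Omega j_2\,dx.
\]
Next write \eqref{eq:u} as
\[
\p_tw+u\cdot\nabla w-B\Delta u+\nabla p=Bg\rho e_2-\Lambda(\p_tv+u\cdot\nabla v)
\]
and test with $w/(Bg)$. The terms $u\cdot\nabla w$ and $\nabla p$ drop out, and \eqref{eq:green} gives
\[
\frac1{2Bg}\frac d{dt}\|w\|^2+\frac1g(\nabla u,\nabla w)=(\rho,w_2)-\frac\Lambda{Bg}R.
\]
We add these two identities to \eqref{eq:L2}. By \eqref{eq:vid}, the buoyancy terms combine to $(\rho,w_2-u_2)=-\Lambda\|\nabla v\|^2$. Hence
\begin{equation}\label{eq:balance}
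\frac{d\E}{dt}+2\|\nabla\rho\|^2+\Lambda\|\nabla v\|^2+\frac1g(\nabla u,\nabla w)\le\int_\Omega\rho^3\,dx+\|j\|_{L^1}+\frac\Lambda{Bg}|R|.
\end{equation}

\subsection{Control of the Remainder}

Since $\|\nabla c\|\le C\|\rho\|$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:j}
\|j\|_{L^1}\le C\big(\|\rho\|^2+\|\nabla\rho\|\big).
\end{equation}

\begin{lem}\label{lem:R}
There is a universal constant $C_2\ge1$ such that, if $N\ge1$ and $\|\rho\|^2\le N$, then
\[
|R|\le C_2N\|\nabla w\|\big(\|\nabla u\|+\|\rho\|_{H^1}\big).
\]
\end{lem}

\begin{proof}
By $H^1\subset L^4$, \eqref{eq:green} and \eqref{eq:vid},
\[
|(u\cdot\nabla v,w)|\le\|u\|_{L^4}\|\nabla v\|\,\|w\|_{L^4}\le C\|\rho\|\,\|\nabla u\|\,\|\nabla w\|.
\]
For the other term, the symmetry of $S$ and \eqref{eq:flux} give
\[
(\p_tv,w)=\big(\p_t\rho,(Sw)_2\big)=\big(\rho u+j,\nabla(Sw)_2\big).
\]
Lemma \ref{lem:S} yields $\|\nabla Sw\|_{L^\infty}\le C\|Sw\|_{H^3}\le C\|\nabla w\|$. Therefore
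\[
|(\p_tv,w)|\le C\big(\|\rho\|\,\|\nabla u\|+\|j\|_{L^1}\big)\|\nabla w\|.
\]
Finally, $\|\rho\|\le N$, and $\|j\|_{L^1}\le CN\|\rho\|_{H^1}$ by \eqref{eq:j}.
\end{proof}

\subsection{Closing the Estimate}

\begin{proof}[Proof of Proposition \ref{prop:lyap}]
Take $C_0=2C_2$. Since $u-w=\Lambda v$ and $g\ge\Lambda$,
\[
\frac1g(\nabla u,\nabla w)=\frac{\|\nabla u\|^2+\|\nabla w\|^2-\Lambda^2\|\nabla v\|^2}{2g}\ge\frac{\|\nabla u\|^2+\|\nabla w\|^2}{2g}-\frac\Lambda2\|\nabla v\|^2.
\]
Since $B\ge2C_2\Lambda N$ and $g\ge1$, Lemma \ref{lem:R} gives
\[
\frac\Lambda{Bg}|R|\le\frac1{2g}\|\nabla w\|\big(\|\nabla u\|+\|\rho\|_{H^1}\big)\le\frac1{4g}\|\nabla w\|^2+\frac1{2g}\|\nabla u\|^2+\frac12\|\rho\|_{H^1}^2.
\]
Also $\|j\|_{L^1}\le\frac12\|\nabla\rho\|^2+C(\|\rho\|^2+1)$ by \eqref{eq:j}. Inserting these three bounds in \eqref{eq:balance}, we find
\[
\frac{d\E}{dt}+\|\nabla\rho\|^2+\frac\Lambda2\|\nabla v\|^2+\frac1{4g}\|\nabla w\|^2\le\int_\Omega\rho^3\,dx+C(\|\rho\|^2+1).
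\]
On the other hand, $B\ge2$ and \eqref{eq:green} imply
\[
\E\le\int_\Omega(\rho^2+\pi\rho)\,dx+\frac1{4g}\|\nabla w\|^2.
\]
Add the last two inequalities. Any fixed quadratic polynomial in $\rho\ge0$ is at most $\rho^3$ plus a constant, so \eqref{eq:lyap} follows.
\end{proof}

\section{Discussions}\label{sec:disc}

Nothing in this section is needed for Theorem \ref{thm:main}.

\begin{enumerate}
\item \emph{No-slip boundary condition.} Let $V$ instead be the space of divergence-free fields in $H^1_0$, and let $W=V\cap H^2$. Then \eqref{eq:green} still holds, and $V$ still contains the fields $\nabla^\perp\chi$ used in Section \ref{sec:static}. Lemma \ref{lem:S} becomes the classical regularity theorem for the no-slip Stokes problem (see \cite[Theorem IV.6.1]{Galdi}, and \cite[Lemma 2.1]{Park} for its statement in the channel). The estimates use the boundary condition on $u$ only through these facts and $u_2|_{\p\Omega}=0$. So Theorem \ref{thm:main} holds with $u|_{\p\Omega}=0$ as well.

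\item \emph{Explicit thresholds.} The compactness argument can be made quantitative. Write $\rho=\brho+\trho$, where $\brho$ is the average of $\rho$ in $x_1$. Mollify $\trho$ at a small scale $\delta$, and multiply by a cutoff in $x_2$ that vanishes within distance $\delta$ of $\p\Omega$ and equals $1$ beyond distance $2\delta$. The result $h$ has zero averages in $x_1$, and
\[
\|h-\trho\|\le C\delta^{1/2}\|\nabla\rho\|,\qquad\|h\|_{H^2}\le C\delta^{-2}\|\trho\|.
\]
Write $h=\p_1\chi$, where $\chi$ has zero averages in $x_1$. Then \eqref{eq:S} gives $(\trho,h)=(\rho,\p_1\chi)\le C\|\nabla v\|\,\|h\|_{H^2}$, whence
\[
\|\trho\|\le C\delta^{1/2}\|\nabla\rho\|+C\delta^{-2}\|\nabla v\|.
\]
By \eqref{eq:GN}, $\int_\Omega|\trho|^3\,dx\le CN^{1/2}\|\trho\|\,\|\nabla\rho\|$. Take $\delta$ to be a small multiple of $1/N$, apply \eqref{eq:1D} to $\brho$, and use $\rho^3\le4\brho^3+4|\trho|^3$. Young's inequality then gives \eqref{eq:static} with $K_0=C(1+m^5)$ and $\Lambda=CN^5$. One may therefore take $g_*=CN^5$ and $B_*=CN^6$, with $N=C(1+\rho_m^5+\|\rho_0\|^2)$.

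\item \emph{Moderate viscosity.} We need $B$ to be large in order to absorb $R$, and increasing $g$ does not help with this. Our argument does not decide whether large buoyancy prevents blowup for every fixed $B>0$.
\end{enumerate}

\appendix
\section{Appendix}

\subsection{Regularity for the Stokes Operator}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Let $\psi=-(-\Delta_D)^{-2}(\nabla^\perp\cdot f)$. Elliptic regularity, applied twice, gives $\|\psi\|_{H^{k+3}}\le C(k)\|f\|_{H^k}$. Since $\psi=\Delta\psi=0$ on $\p\Omega$, we have $\nabla^\perp\psi\in W$. Every $\phi\in V$ equals $\nabla^\perp\chi$, where $\chi=-\int_0^{x_2}\phi_1(x_1,y)\,dy$ belongs to $H^1_0$. By \eqref{eq:green},
\[
(\nabla\nabla^\perp\psi,\nabla\phi)=-(\nabla\Delta\psi,\nabla\chi)=-\langle\nabla^\perp\cdot f,\chi\rangle=(f,\phi).
\]
Hence $Sf=\nabla^\perp\psi$.
\end{proof}

Let $\PP$ be the orthogonal projection of $L^2$ onto $H$. By Lemma \ref{lem:S} and \eqref{eq:green}, $-\PP\Delta:W\to H$ is the inverse of $S|_H$. It is thus positive and self-adjoint, with compact inverse and form domain $V$. A field orthogonal to $H$ is curl-free, so it is a gradient plus a constant horizontal field. For $u\in W$, every term in the first component of \eqref{eq:u} has mean zero. Hence \eqref{eq:u} is equivalent to its projection by $\PP$.

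\subsection{Local Theory}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
We follow the usual argument for the two-dimensional Navier-Stokes equations. Constants may now depend on $B$ and $g$. For $z=(\rho,u)$ in $X=L^2\times H$, the system reads
\[
z'+\A z=F(z):=(\rho,\,Bg\PP(\rho e_2))-Q(z,z),
\]
where
\[
\A z=(\rho-\Delta_N\rho,\,-B\PP\Delta u),\qquad Q(z,z^*)=\big(u\cdot\nabla\rho^*+\divv(\rho^*\nabla c),\ \PP(u\cdot\nabla u^*)\big),
\]
and $c=(-\Delta_N)^{-1}(\rho-\rho_m)$ depends linearly on $\rho$. The operator $\A$ is positive and self-adjoint with compact inverse. The norms $\|\A^{1/2}z\|$ and $\|\A z\|$ are equivalent to the $H^1$ and $H^2$ norms. By H\"older's and Ladyzhenskaya's inequalities,
\begin{equation}\label{eq:Q}
\|Q(z,z^*)\|\le C\|z\|_{L^4}\|z^*\|_{W^{1,4}}\le C\big(\|z\|\,\|z\|_{H^1}\|z^*\|_{H^1}\|z^*\|_{H^2}\big)^{1/2}.
\end{equation}

\smallskip
\noindent\textbf{Existence and uniqueness.} For $T\le1$ let
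\[
Y_T=C([0,T];H^1\times V)\cap L^2(0,T;D(\A))\cap H^1(0,T;X).
\]
Expansion in eigenfunctions of $\A$ shows that the problem $z'+\A z=f$, $z(0)=z_0$, has a unique solution in $Y_T$, and that
\[
\|z\|_{Y_T}\le C\big(\|z_0\|_{H^1}+\|f\|_{L^2(0,T;X)}\big)
\]
with $C$ independent of $T$. By \eqref{eq:Q},
\[
\|F(z)-F(z^*)\|_{L^2(0,T;X)}\le CT^{1/4}\big(1+\|z\|_{Y_T}+\|z^*\|_{Y_T}\big)\|z-z^*\|_{Y_T}.
\]
The contraction principle gives a strong solution on $[0,T]$, where $T$ depends only on an upper bound for $\|z_0\|_{H^1}$. The same estimate on short intervals gives uniqueness.

\smallskip
\noindent\textbf{Smoothness.} We use Angenent's parameter trick \cite{Ang}. For $\lambda$ near $1$, the problem
\[
z_\lambda'+\A z_\lambda=\lambda F(z_\lambda)+(1-\lambda)\A z_\lambda,\qquad z_\lambda(0)=z_0,
\]
is again solved by a contraction on a ball of $Y_T$, uniformly in $\lambda$. This contraction is polynomial in $(\lambda,z_\lambda)$, so $\lambda\mapsto z_\lambda\in Y_T$ is smooth by the implicit function theorem. By uniqueness, $z_\lambda(t)=z(\lambda t)$. Differentiating at $\lambda=1$ gives $t^k\p_t^kz\in Y_T$ for every $k$. Restarting at later times, we obtain $z\in C^\infty((0,T_{\max});H^2)$.

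Now write $z=\A^{-1}(F(z)-z')$. For $k\ge2$ we have $H^k\cdot H^{k-1}\subset H^{k-1}$, while $(1-\Delta_N)^{-1}$ and $S\PP=S$ gain two derivatives. So $z\in C^\infty((0,T_{\max});H^k)$ implies the same with $k+1$ in place of $k$. Hence the solution is regular.

\smallskip
\noindent\textbf{Mass and sign.} Integrating \eqref{eq:flux} shows that $\rho_m$ is constant, and in particular nonnegative. Testing \eqref{eq:flux} with $2\sigma$, where $\sigma=\min(\rho,0)$, gives
\[
\frac d{dt}\|\sigma\|^2\le\int_\Omega\sigma^2(\rho-\rho_m)\,dx\le0.
\]
Thus $\rho\ge0$.

\smallskip
\noindent\textbf{Continuation.} Suppose that $T_{\max}<\infty$ and that $\|\rho(t)\|$ is bounded. Then \eqref{eq:L2} and \eqref{eq:GN} give $\rho\in L^2(0,T_{\max};H^1)$. Testing \eqref{eq:u} with $u$ gives $u\in L^\infty(0,T_{\max};L^2)\cap L^2(0,T_{\max};H^1)$. So $\|z\|$ is bounded and $y=\|\A^{1/2}z\|^2$ is integrable in time. Testing the equation for $z$ with $\A z$, and using \eqref{eq:Q} and Young's inequality, we obtain
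\[
y'\le C\big(1+\|z\|^2y\big)\,y.
\]
By Gr\"onwall's inequality, $\|z\|_{H^1}$ is bounded on $[0,T_{\max})$. The solution therefore extends past $T_{\max}$, a contradiction.
\end{proof}

\end{document}
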